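\documentclass[reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,microtype}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PSHM}{\mathcal{PSH}^-(\Omega)}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of uniqueness in the Cegrell classes]{A short proof of the comparison principle\\ and of uniqueness in the Cegrell classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\AA hag, Czy\.z, Lu and Rashkovskii proved that if $u,v$ belong to the Cegrell class $\N(H)$, $u$ is more singular than $v$, and $(dd^cu)^n\leq (dd^cv)^n$, then $u\geq v$. We deduce this theorem, in full generality, from Stokes' theorem and one inequality for the Monge-Amp\`ere measure of a maximum. The inequality holds also on the set where the functions equal $-\infty$, and it is obtained from a single decreasing approximation. The proof needs no rooftop envelopes, no capacity estimates, no inequalities of Xing type, and no decomposition of measures into regular and singular parts.
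\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The comparison principle of Bedford and Taylor \cite{BT76,BT82} implies that a bounded plurisubharmonic function is determined by its Monge-Amp\`ere measure and its boundary values. Cegrell \cite{Ceg98,Ceg04,Ceg08} extended the Monge-Amp\`ere operator to a class $\E$ of unbounded functions, in which boundary values $H$ are prescribed by membership in a subclass $\N(H)$. The measures may now charge pluripolar sets, and uniqueness fails unless the singularities are related in some way.

\AA hag, Cegrell, Czy\.z and Ph\d{a}m proved the comparison principle in $\N(H)$ for measures vanishing on pluripolar sets \cite[Corollary 3.2]{ACCP09}. They also proved uniqueness of comparable solutions under an integrability condition on the measure \cite[Theorem 3.6]{ACCP09}. That condition was removed by \AA hag, Czy\.z, Lu and Rashkovskii \cite[Theorem 3.5]{ACLR25}, who thereby answered a question of Cegrell. The purpose of this note is to give a short proof of their theorem.

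\bigskip

\noindent{\bf Theorem~\ref{thm: main}.} \emph{Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain, $H\in\E$, and $u,v\in\N(H)$. If
\[
u\preceq v\quad\text{and}\quad (dd^cu)^n\leq (dd^cv)^n,
\]
then $u\geq v$. If moreover the two measures are equal, then $u=v$.}

\medskip

Here $u\preceq v$ means that locally $u\leq v$ up to an additive constant.

We know of two earlier approaches. The original one shows that the plurisubharmonic envelope of $\min(u-v,0)$ has zero Monge-Amp\`ere measure. It relies on a study of envelopes of quasi-continuous obstacles \cite[Theorem 2.7, Lemmas 3.3 and 3.4]{ACLR25}. The second, which is the closest to ours, is due to Do and Ph\d{a}m \cite{DP26a,DP26b}. They work with maxima instead of envelopes, and they sharpen the weighted inequalities of Xing \cite{Xing96} and Nguyen-Ph\d{a}m \cite{NP09} by a term carried by $\{u=v=-\infty\}$; see \cite[Theorem 1.3]{DP26a}. These inequalities come from repeated integration by parts, and they yield $u\geq v$ once the terms on that set are known to cancel; see \cite[Theorem 1.5]{DP26a} and \cite[Theorem 1.3]{DP26b}. Both approaches split off the pluripolar parts of the measures and compare them by means of \cite[Lemma 4.1]{ACCP09}.

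Our proof uses none of these results. We show in Lemma~\ref{lem: max} that, if $u\preceq v<0$ and $\psi\leq0$ is any plurisubharmonic function, then
\begin{equation}\label{eq: intro}
(dd^c\max(u,v+\psi))^n\geq \one_{\{u>v+\psi\}}(dd^cu)^n+\one_{\{u\leq v+\psi\}}(dd^cv)^n
\end{equation}
for the full measures. The reason is that the functions
\[
\Big(1-\frac1k\Big)v+\max(\psi,-k),
\]
which decrease to $v+\psi$, dominate $u$ at each point of $\{u\leq v+\psi\}$ either strictly or on a whole neighborhood. Thus the poles and the finite contact points are handled by the same limit. Given \eqref{eq: intro}, the theorem follows from the equality of two masses on a compact set. Apart from elementary properties of $\E$, we quote only Cegrell's approximation and convergence theorems.

Several ingredients are borrowed. For $\psi=0$ and bounded functions, \eqref{eq: intro} is Demailly's inequality. It is proved in \cite[Proposition 4.3]{NP09} for functions in $\E$ when there is no mass on the common poles, and in \cite[Theorem 2.2]{ACLR25} and \cite[Lemma 2.3]{DP26b} for the non-pluripolar parts. Multiplying by a constant close to $1$, so as to order two functions near their poles, is the device behind Demailly's comparison theorems for Lelong numbers \cite{Dem93}, and also behind \cite[Lemma 4.1]{ACCP09} and \cite[Lemma 3.2]{DP26a}. The boundary values are treated as in the proofs of \cite[Theorem 3.1]{ACCP09} and \cite[Theorem 1.5]{DP26a}, and the final perturbation by $|z|^2$ is that of Bedford and Taylor. What we add is the observation that one approximation gives \eqref{eq: intro} on all of $\Omega$, after which their classical argument is enough.

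Section~\ref{sec: prelim} recalls the Cegrell classes and proves two standard facts about them. Section~\ref{sec: uniqueness} contains the proofs of \eqref{eq: intro} and Theorem~\ref{thm: main}, followed by some remarks on the hypotheses.

\section{Preliminaries}\label{sec: prelim}

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain, and let $\PSHM$ be the set of non-positive plurisubharmonic functions on $\Omega$ that are not identically $-\infty$. We refer to \cite{ACCP09,Ceg04,Ceg08} for the following classes.

The class $\Eo$ consists of the bounded functions in $\PSHM$ that tend to $0$ at $\partial\Omega$ and have finite Monge-Amp\`ere mass. Limits of decreasing sequences in $\Eo$ with uniformly bounded masses form the class $\F$. A function in $\PSHM$ belongs to $\E$ if on each $U\Subset\Omega$ it agrees with some member of $\F$.

Fix strictly pseudoconvex domains $\Omega_j\Subset\Omega_{j+1}$ exhausting $\Omega$. For $\varphi\in\PSHM$, put
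\[
\varphi^j=\sup\big\{\psi\in\PSHM:\ \psi\leq\varphi\ \text{ on }\ \Omega\setminus\overline{\Omega}_j\big\}.
\]
The upper semicontinuous regularization of $\varphi^j$ is itself a competitor, so $\varphi^j\in\PSHM$. The sequence $[\varphi^j]$ increases, and it converges almost everywhere to $\tilde\varphi=(\lim_j\varphi^j)^*$, the least maximal plurisubharmonic majorant of $\varphi$. One sets $\N=\{\varphi\in\E:\tilde\varphi=0\}$. Thus, for $\varphi\in\N$,
\begin{equation}\label{eq: N}
\varphi^j=\varphi\ \text{ on }\ \Omega\setminus\overline\Omega_j,\qquad\text{and}\qquad \varphi^j\to0\ \text{ almost everywhere in }\Omega.
\end{equation}

\begin{definition}
For $H\in\E$, the class $\N(H)$ consists of the plurisubharmonic functions $u$ such that $H+\varphi\leq u\leq H$ for some $\varphi\in\N$.
\end{definition}

We use the following basic properties of $\E$; see \cite[Section 4]{Ceg04}.

\begin{itemize}\itemsep1mm
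\item[$i)$] $\E$ is a convex cone. It contains every function in $\PSHM$ that is bounded or that lies above a member of $\E$. In particular, $\N(H)\subset\E$.
\item[$ii)$] For $u\in\E$, $(dd^cu)^n$ is a non-negative Radon measure. If also $v\in\E$ and $t>0$, then $(dd^c(u+tv))^n\geq (dd^cu)^n+t^n(dd^cv)^n$.
\item[$iii)$] If $u,v\in\E$ agree on an open set, then so do their Monge-Amp\`ere measures.
\end{itemize}

We also need Cegrell's approximation theorem \cite[Theorem 2.1]{Ceg04} and his convergence theorem \cite[Lemma 3.2]{Ceg08} (see also \cite[Theorem 4.2, Corollary 5.2]{Ceg04}).

\begin{theorem}[Cegrell]\label{thm: Cegrell}
Every $u\in\E$ is the limit of a decreasing sequence of continuous functions in $\Eo$. If $[u_j]$ is any sequence in $\E$ decreasing to $u$, and $h$ is a bounded plurisubharmonic function, for instance $h=1$, then $h(dd^cu_j)^n\to h(dd^cu)^n$ weakly.
\end{theorem}

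The next lemma is well known, and we prove it only to keep the note self-contained. Its first part, with the argument, is taken from \cite[Theorem 4.1]{NP09}. Its second part is Stokes' theorem.

\begin{lemma}\label{lem: standard}
Let $u\in\E$.
\begin{enumerate}
\item If $v\in\PSHM$, then $(dd^c\max(u,v))^n=(dd^cu)^n$ on $\{u>v\}$.
\item If $v\in\E$ and $u=v$ outside a compact set $K\subset\Omega$, then
\[
\int_K(dd^cu)^n=\int_K(dd^cv)^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take continuous $u_j\in\Eo$ decreasing to $u$. Fix a rational $c<0$, and set $h=\max(u-c,0)$. We have $\max(u_j,v)=u_j$ on the open set $\{v<c<u_j\}$, and $h=0$ on $\{u_j\leq c\}$. Hence
\[
h\,(dd^c\max(u_j,v))^n=h\,(dd^cu_j)^n\quad\text{on the open set }\{v<c\}.
\]
By Theorem~\ref{thm: Cegrell}, the same holds with $u$ in place of $u_j$. This gives the assertion on $\{v<c<u\}$, and these countably many sets cover $\{v<u\}$.

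(2) Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $K$. The two measures agree outside $K$, so it suffices to show that $\chi$ has the same integral against both. By Theorem~\ref{thm: Cegrell}, we may replace $u,v$ with $\max(u,-j),\max(v,-j)$, and so assume that they are bounded. With $T=\sum_{k=0}^{n-1}(dd^cu)^k\wedge(dd^cv)^{n-1-k}$, we then have
\[
\int_\Omega\chi\big((dd^cu)^n-(dd^cv)^n\big)=\int_\Omega(u-v)\,dd^c\chi\wedge T=0,
\]
since $u=v$ on the support of $dd^c\chi$.
\end{proof}

\section{Comparison and Uniqueness in the Cegrell Classes}\label{sec: uniqueness}

We first recall the order on singularities used in \cite{ACLR25}, and prove the inequality announced in the introduction.

\begin{definition}
We write $u\preceq v$, and call $u$ \emph{more singular} than $v$, if on each compact subset of $\Omega$ one has $u\leq v+C$, with a constant $C$ depending on the subset.
\end{definition}

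\begin{lemma}\label{lem: max}
Let $u,v\in\E$ satisfy $u\preceq v$ and $v<0$. Let $\psi\in\PSHM$, and set $A=\{u\leq v+\psi\}$. Then
\[
(dd^c\max(u,v+\psi))^n\geq\one_{\Omega\setminus A}(dd^cu)^n+\one_A(dd^cv)^n.
\]
\end{lemma}

\begin{proof}
On $\Omega\setminus A$ this is Lemma~\ref{lem: standard}(1). To prove it on $A$, consider
\[
v_k=\Big(1-\frac1k\Big)v+\max(\psi,-k)\in\E,\qquad k\geq2.
\]
These functions decrease to $v+\psi$. We claim that
\begin{equation}\label{eq: cover}
A\subset\{u<v_k\}\cup\operatorname{int}\{u\leq v_k\}.
\end{equation}
Let $z\in A$. If $v(z)>-\infty$, then $v_k(z)>v(z)+\psi(z)\geq u(z)$, because $v(z)<0$. If $v(z)=-\infty$, choose an open ball $B\Subset\Omega$ about $z$ and a constant $C$ with $u\leq v+C$ on $B$. Then $B\cap\{v<-k(k+C)\}$ is an open neighborhood of $z$, on which
\[
v_k\geq\Big(1-\frac1k\Big)v-k\geq v+C\geq u.
\]
This proves \eqref{eq: cover}.

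The measures $(dd^c\max(u,v_k))^n$ and $(dd^cv_k)^n$ agree on $\{u<v_k\}$ by Lemma~\ref{lem: standard}(1), and on $\operatorname{int}\{u\leq v_k\}$ by $iii)$. So they agree on $A$, and $ii)$ gives
\[
(dd^c\max(u,v_k))^n\geq\Big(1-\frac1k\Big)^n\one_A(dd^cv)^n\quad\text{in }\Omega.
\]
The measure $\one_A(dd^cv)^n$ does not depend on $k$. Letting $k\to+\infty$, we obtain $(dd^c\max(u,v+\psi))^n\geq\one_A(dd^cv)^n$ from Theorem~\ref{thm: Cegrell}.
\end{proof}

We can now prove the theorem of \AA hag, Czy\.z, Lu and Rashkovskii.

\begin{theorem}\label{thm: main}
Let $H\in\E$, and let $u,v\in\N(H)$ satisfy $u\preceq v$.
\begin{enumerate}
\item The inequality $(dd^cu)^n\leq(dd^cv)^n$ implies $u\geq v$.
\item The equality $(dd^cu)^n=(dd^cv)^n$ implies $u=v$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $\varphi\in\N$ with $u\geq H+\varphi$. Since $v\leq H$, we have $u\geq v+\varphi$. Let $\rho(z)=|z|^2-R$, with $R$ so large that $\rho<0$ on $\Omega$. Fix $j\geq1$, and set
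\[
K=\overline\Omega_j,\qquad w=\max\big(u,\,v+\rho/j+\varphi^j\big),\qquad A=\{u\leq v+\rho/j+\varphi^j\}.
\]
As $\rho$ is bounded, $u\preceq v+\rho/j$. Lemma~\ref{lem: max}, applied to $u$, $v+\rho/j$ and $\psi=\varphi^j$, gives
\begin{align*}
(dd^cw)^n&\geq\one_{\Omega\setminus A}(dd^cu)^n+\one_A\big((dd^cv)^n+j^{-n}(dd^c\rho)^n\big)\\
&\geq(dd^cu)^n+j^{-n}\one_A(dd^c\rho)^n.
\end{align*}
Outside $K$ we have $\varphi^j=\varphi$, hence $w=u$. By Lemma~\ref{lem: standard}(2), the measures $(dd^cw)^n$ and $(dd^cu)^n$ have the same finite mass on $K$. Since $(dd^c\rho)^n$ is a positive multiple of Lebesgue measure, $A\cap K$ has volume zero. Therefore
\[
u\geq v+\rho/j+\varphi^j\quad\text{almost everywhere in }\Omega.
\]
Letting $j\to+\infty$ and using \eqref{eq: N}, we get $u\geq v$ almost everywhere. Both functions are plurisubharmonic, so $u\geq v$ everywhere.

(2) By (1) we have $v\leq u$, and in particular $v\preceq u$. Thus (1) also applies to the pair $(v,u)$, and it gives $v\geq u$.
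\end{proof}

The remarks below are not needed for the proof.

\begin{remark}
The relation $u\preceq v$ was used only to place the poles of $v$ in the interior of $\{u\leq v_k\}$. A standard example shows that it cannot be dropped. In the unit bidisc, the distinct functions
\[
u=\max(\log|z_1|,2\log|z_2|),\qquad v=\max(2\log|z_1|,\log|z_2|)
\]
belong to $\F\subset\N$, and both have Monge-Amp\`ere measure $2(2\pi)^2\delta_0$. The measure of $\max(u,v)$ is only $(2\pi)^2\delta_0$. So the conclusions of Lemma~\ref{lem: max} and Theorem~\ref{thm: main} both fail for this pair.
\end{remark}

\begin{remark}
For $\psi=u$, Lemma~\ref{lem: max} says that $(dd^cu)^n\geq(dd^cv)^n$ on $\{u=-\infty\}$. The comparison of pluripolar parts, which the earlier proofs take from \cite[Lemma 4.1]{ACCP09}, is thus a by-product here.
\end{remark}

\begin{remark}
The same argument recovers, for the class $\N(H)$, the domination theorem of Do and Ph\d{a}m \cite[Theorem 1.3]{DP26b}. Suppose only that $u,v\in\E$, that $u\geq v+\varphi$ for some $\varphi\in\N$, and that
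\begin{align*}
(dd^cu)^n&\leq(dd^cv)^n&&\text{on }\{u<v\},\\
(dd^cu)^n&\leq(dd^c\max(u,v))^n&&\text{on }\{u=v=-\infty\}.
\end{align*}
Then $u\geq v$. Indeed, $V=\max(u,v)$ satisfies $V+\varphi\leq u\leq V$, so we may run the proof of Theorem~\ref{thm: main}(1) with $V$ in place of $v$. The inequality $(dd^cu)^n\leq(dd^cV)^n$ is needed only on $A$, which is contained in $\{u<v\}\cup\{u=v=-\infty\}$. There it follows from the assumptions and Lemma~\ref{lem: standard}(1).
\end{remark}

\end{document}
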